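# Two-loop Conformal Invariance of the Type II Pure Spinor Superstring in a General Supergravity Background

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the beta functions of the type II pure spinor sigma model vanish through two loops in every supergravity background, with arbitrary Ramond-Ramond and fermionic fields. The result includes the dilaton beta function, and in a suitable scheme the background needs no correction. If the classical BRST constraints hold but no dilaton exists, the one-loop divergence is still a field redefinition. The derivation starts from the known beta functions of a general sigma model and uses the fact that the BRST charge arranges the worldsheet currents into an exact sequence.

# 1 Introduction

A string can propagate on a background only if the corresponding two-dimensional theory is conformally invariant. For superstrings this condition is hard to test in general. The Ramond-Neveu-Schwarz action has no simple coupling to Ramond-Ramond fields, and the Green-Schwarz action resists covariant quantization. The pure spinor formalism [1] avoids both difficulties. Berkovits and Howe [2] coupled it to a general background and obtained supergravity constraints from classical BRST invariance.

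Whether these constraints imply quantum conformal invariance was studied at one loop by Chandía and Vallilo [3] for the heterotic string. The type II case was treated by Bedoya and Chandía [4] and in Bedoya's thesis [5]. The thesis lists twenty-five one-loop equations and verifies twelve. The other thirteen, among them the equation for the Ramond-Ramond coupling, are left as an expectation, and the dilaton beta function is not computed.

For $AdS_5\times S^5$ there is an argument to all orders, which relies on the isometries [6]. We know of no two-loop result for a general background. It has also become clear that the classical constraints do not guarantee the existence of a dilaton [7, 8]. They allow the generalized supergravity backgrounds, for which scale invariance of the Green-Schwarz model was argued in [9].

The following will be shown for type IIA and type IIB.

1. *In every background with a dilaton, all one-loop beta functions vanish, including that of the dilaton.*
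2. *In every background, with or without a dilaton, the one-loop divergence on a flat worldsheet is removed by a field redefinition.*
3. *In every background with a dilaton, all two-loop beta functions vanish in the scheme of section 3, with no $\alpha'$ correction to the background.*

Here one and two loops mean the orders $\alpha'$ and $\alpha'^2$ of the Weyl anomaly coefficients. We do not recompute Feynman graphs. We use the published beta functions of a general sigma model [10–14].

Several tools come from earlier work. Zavaleta [15] described the classical model by generalized geometry, building on [16]. Related current algebras underlie double field theory in superspace [17]. Section 4 adapts the usual descent for pure spinor vertex operators [1], and section 5 uses a version of a lemma of Bergshoeff and de Roo [18].

Section 2 extracts the consequences of the classical constraints, and section 3 gives the beta functions. Sections 4 and 5 show that they vanish. Two computations are left to the appendix.

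# 2 Classical Considerations

In this section the constraints will be turned into properties of the worldsheet currents. Formulas with collective indices are written as if all indices were bosonic. The signs for fermionic indices follow from the usual rule, and traces become supertraces. Everything is local in superspace and holomorphic in the ghosts.

## 2.1 The currents

Let $\mathcal C$ be the eleven-dimensional cone of nonzero pure spinors, and let $\mathcal M$ be the space with coordinates $(Z^M,\lambda,\tilde\lambda)$. A coframe on $\mathcal M$ is

$$E^a,\qquad E^n=(E^\alpha,\ d\lambda+\Omega\lambda),\qquad E^{\tilde n}=(E^{\bar\alpha},\ d\tilde\lambda+\tilde\Omega\tilde\lambda).$$

The dual vector fields are $D_a,D_n,D_{\tilde n}$, and $\Pi,\bar\Pi$ are the worldsheet components of the coframe. With $p_n=(d_\alpha,\omega)$ and $\tilde p_{\tilde n}=(\tilde d_{\bar\alpha},\tilde\omega)$, the action of [2] is

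$$S=\frac1{2\pi\alpha'}\int d^2z\Big(\tfrac12\Pi^a\bar\Pi_a+\tfrac12\Pi^A\bar\Pi^BB_{BA}+p_n\bar\Pi^n+\tilde p_{\tilde n}\Pi^{\tilde n}+p_n\mathcal P^{n\tilde n}\tilde p_{\tilde n}\Big)+S_{FT}.\tag{2.1}$$

The four blocks of $\mathcal P$ are $P$, $\lambda C$, $\tilde\lambda\tilde C$ and $\lambda\tilde\lambda S$. The term $S_{FT}$ couples the dilaton $\Phi$ to the worldsheet curvature.

A current that is linear in momenta and $\sigma$-derivatives is a section $v+\xi$ of $T\mathcal M\oplus T^*\mathcal M$. Its vector part is denoted by $\rho(v+\xi)=v$. After $B$ is absorbed into the momenta, the Poisson brackets of currents are encoded in [15, 16]

$$[v+\xi,v'+\xi']=[v,v']+L_v\xi'-\iota_{v'}d\xi+\iota_{v'}\iota_vH,\qquad \langle v+\xi,v'+\xi'\rangle=\xi(v')+\xi'(v),\tag{2.2}$$

where $H$ is the field strength of $B$.

Take $\partial,\bar\partial=\partial_\tau\pm\partial_\sigma$ and use the equations of motion of $p$ and $\tilde p$. The left-moving and right-moving currents then become

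$$\begin{aligned}V_+:&\quad p_n=D_n,&&\Pi_a=D_a+E_a,&&\Pi^n=2E^n-\mathcal P^{n\tilde n}D_{\tilde n},\\ V_-:&\quad\tilde p_{\tilde n}=D_{\tilde n},&&\bar\Pi_a=D_a-E_a,&&\bar\Pi^{\tilde n}=-2E^{\tilde n}-\mathcal P^{n\tilde n}D_n.\end{aligned}\tag{2.3}$$

They span orthogonal bundles $V_\pm$ and have constant pairings. A subscript $\pm$ will denote projection on $V_\pm$. We write $p_n=(d_\alpha,w)$ and $\Pi^n=(\Pi^\alpha,\Lambda)$, so that the $w$ are vector fields tangent to $\mathcal C$ and the $\Lambda$ are dual to them.

The superfields $\Omega$, $C$ and $S$ act on $\lambda$ by Lorentz and scale transformations. Therefore every section in (2.3) other than $w$ and $\Lambda$ has the form

$$x=x_0-(M_x\lambda)\cdot\partial_\lambda,\qquad M_x\in so(10)\oplus gl(1).\tag{2.4}$$

Here $x_0$ and $M_x$ do not depend on $\lambda$, and $x_0$ contains neither $\partial_\lambda$ nor $d\lambda$. Such a section is defined on all of $\mathcal C$ and has left ghost number zero. Its bracket with any $w$ is tangent to $\mathcal C$.

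## 2.2 Nilpotency and holomorphicity

The BRST current is the section $Q=\lambda^\alpha d_\alpha$ of $V_+$. As shown in [15], its holomorphicity and nilpotency are the conditions

$$[Q,V_\pm]\subset V_\pm,\qquad [Q,Q]=0.\tag{2.5}$$

We work in the standard gauge of [2, 5], in which

$$T_{\alpha\beta}{}^a=\gamma^a_{\alpha\beta},\qquad H_{\alpha\beta\gamma}=0.\tag{2.6}$$

A *background* will mean a solution of the classical constraints in this gauge. Each statement about $Q$ and $V_+$ has a mirror statement about $\tilde Q$ and $V_-$.

Assign the degrees $-2,-1,0,1,2$ to $w,d_\alpha,\Pi_a,\Pi^\alpha,\Lambda$. Let $W_k\subset V_+$ be spanned by the currents of degree at most $k$. Then $W_k^\perp=W_{-k-1}$.

From (2.4) one has $[Q,w]=-w^\alpha d_\alpha$ modulo $W_{-2}$. By invariance of the pairing, $[Q,d_\alpha]$ is then orthogonal to $w$. It is also orthogonal to $d_\beta$, because $H_{\alpha\beta\gamma}=0$. Hence it lies in $W_0$. Its $\Pi_a$ component is read off from the $D_a$ component of the Lie bracket, and is a nonzero multiple of $\lambda^\beta T_{\beta\alpha}{}^a=(\lambda\gamma^a)_\alpha$.

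Invariance of the pairing now gives $[Q,W_k]\subset W_{k+1}$ for every $k$. Thus $Q$ induces linear maps $\sigma$ between the successive quotients $W_k/W_{k-1}$:

$$0\to T_\lambda\mathcal C\xrightarrow{\ \sigma\ }\mathbf{16}\xrightarrow{\ \sigma\ }\mathbf{10}\xrightarrow{\ \sigma\ }\mathbf{16}^*\xrightarrow{\ \sigma\ }T^*_\lambda\mathcal C\to0.\tag{2.7}$$

Up to nonzero constants, the first map is the inclusion, the second is $\psi\mapsto\lambda\gamma^a\psi$, and the last two are their transposes.

*The sequence (2.7) is exact.* The kernel of the second map is the tangent space of the cone, so its image has dimension five. This image is null, because $(\lambda\gamma^a)_\alpha(\lambda\gamma_a)_\beta=0$. It therefore equals its orthogonal complement, which is the kernel of the third map. The rest follows by duality.

## 2.3 Ghost number conservation

Rescaling $\lambda$ preserves $V_\pm$. This is a strong restriction, for the following reason (see appendix A.1).

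**(G)** *A holomorphic function of ghost number zero on $\mathcal C$ is constant. A holomorphic one-form of ghost number zero on $\mathcal C$ vanishes.*

The cone has a Lorentz invariant volume form $[d\lambda]$ of ghost number eight [19]. The dilaton enters through the density

$$\mu=e^{-2\Phi}\,\mathrm{Ber}(E_M{}^A)\,dZ\,[d\lambda]\,[d\tilde\lambda].\tag{2.8}$$

We write $\operatorname{div}x$ for the divergence of $\rho(x)$ with respect to $\mu$.

At fixed $\Phi$, rescaling $E^\alpha$ and $\lambda$ by $t$ multiplies $\mu$ by $t^{-16+8}$ and shifts the scale connection by $-d\log t$. So $\operatorname{div}Q$ is the sum of $\lambda^\alpha(8\Omega_\alpha+8\tilde\Omega_\alpha-2\nabla_\alpha\Phi)$ and a supertrace of the torsion. In the gauge of [5], both $\tilde\Omega_\alpha$ and this supertrace vanish. The dilaton conditions $\nabla_\alpha\Phi=4\Omega_\alpha$ and $\nabla_{\bar\alpha}\Phi=4\tilde\Omega_{\bar\alpha}$ of [2, 5] therefore say that

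$$\operatorname{div}Q=\operatorname{div}\tilde Q=0.\tag{2.9}$$

A *background with a dilaton* is one that satisfies (2.9). As far as we recall, the reading of the dilaton as a BRST invariant measure goes back to work of Mikhailov, and we claim no novelty for it.

## 2.4 The connections

For $y\in V_-$ and $x\in V_+$ define $\nabla_yx=[y,x]_+$. This is a metric connection on $V_+$ in the directions of $V_-$. Equation (2.5) gives $\nabla_yQ=0$.

*This connection preserves every $W_k$.* Take $y$ in the frame (2.3). By (2.4), $\nabla_y$ preserves $W_{-2}$, and hence also $W_1=W_{-2}^\perp$. The equation $\nabla_yQ=0$ reads

$$\lambda^\alpha\nabla_yd_\alpha=(M_y\lambda)^\alpha d_\alpha .$$

By (G), the components of $\nabla_yd_\alpha$ along $d_\beta$, $\Pi_a$ and $\Pi^\beta$ do not depend on $\lambda$. Since pure spinors span the $\mathbf{16}$, the connection preserves $W_{-1}$ and acts on $W_{-1}/W_{-2}$ through $M_y$. It then preserves $W_0=W_{-1}^\perp$ as well.

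*The maps $\sigma$ are parallel.* Indeed, the Jacobi identity gives

$$[Q,\nabla_yx]-\nabla_y[Q,x]=\nabla_{[Q,y]}x,$$

and the right side does not raise the degree.

Let $M'_y$ be the antisymmetric matrix through which $\nabla_y$ acts on the $\mathbf{10}$. Parallelism means that $M_y'(\lambda\gamma\psi)=(M_y\lambda)\gamma\psi+\lambda\gamma(M_y\psi)$. A scale part in $M_y$ would add a multiple of the identity to $M'_y$. Therefore $M_y$ is a Lorentz rotation, and $\nabla_y$ acts through this rotation on all five terms of (2.7).

Fix a pure spinor $\lambda_0$ and write locally $\lambda=g(\lambda)\lambda_0$ with $g\in Spin(10,\mathbb C)$. Rotate $d_\alpha,\Pi_a,\Pi^\alpha$ by $g$. Take for the $w$ the images under $g$ of a fixed basis of $T_{\lambda_0}\mathcal C$, and for the $\Lambda$ their duals. We call the result an *adapted frame*. In such a frame $\sigma$ is a constant matrix.

Let $\mathfrak a$ be the associative algebra of matrices that preserve the $W_k$ and whose diagonal blocks commute with this constant $\sigma$. The connection matrices in an adapted frame take values in $\mathfrak a$, and so do all their derivatives.

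The terms of (2.7) are alternately bosonic and fermionic. The supertrace of an element of $\mathfrak a$ is therefore the alternating sum of the traces of an endomorphism of an exact sequence. In this sum, the trace on each image of $\sigma$ occurs twice with opposite signs. Hence

$$\operatorname{str}X=0\qquad\text{for all }X\in\mathfrak a.\tag{2.10}$$

This extends the familiar balance $4-3=1$ of Lorentz levels [1] to products of any number of connections.

# 3 The UV Divergent Part of the Effective Action

We first state the known results for an ordinary sigma model, and then apply them to the first order action (2.1).

## 3.1 Beta functions of a general sigma model

Let $e_I=(e_p,e_i)$ be a frame with constant pairings, which are used to raise indices. The indices $p,q,r,t$ refer to $V_+$, and $i,j,k,l$ refer to $V_-$. Define

$$\partial_I=\rho(e_I),\qquad F_{IJK}=\langle[e_I,e_J],e_K\rangle,\qquad F_I=\operatorname{div}e_I .$$

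The flux $F_{IJK}$ is totally antisymmetric, and $[\partial_I,\partial_J]=F_{IJ}{}^K\partial_K$. The Bianchi identities are

$$\partial_IF_{JKL}-\partial_JF_{IKL}+\partial_KF_{IJL}-\partial_LF_{IJK}=F_{IJ}{}^NF_{KLN}-F_{IK}{}^NF_{JLN}+F_{IL}{}^NF_{JKN},\tag{3.1}$$

$$(\partial^K+F^K)F_{IJK}=\partial_IF_J-\partial_JF_I.\tag{3.2}$$

Consider a sigma model with nondegenerate metric and $\mu=e^{-2\Phi}\sqrt G$. Up to normalization, the one-loop Weyl anomaly coefficients of $G+B$ and of $\mu$ are [10, 13]

$$R(x,y)=\operatorname{div}\nabla_yx-\rho(y)\operatorname{div}x-\operatorname{str}_{V_+}\big(x'\mapsto\nabla_{[x',y]_-}x\big),\tag{3.3}$$

$$\mathcal R=-2\partial^pF_p-F^pF_p+\tfrac16F^{pqr}F_{pqr}+\tfrac12F^{pqi}F_{pqi}.\tag{3.4}$$

Here $x\in V_+$ and $y\in V_-$, and $R$ is a tensor.

The two-loop conditions were found in [11]. Marqués and Núñez [12] wrote the corresponding action in duality covariant form. Hassler and Rochais [13, section 3.2] did the same for the beta functions of a general background; see also [14]. In this scheme the two-loop coefficients are contractions of fluxes and their derivatives, of the form

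$$\beta^{(2)}=\frac{\delta}{\delta(e,\mu)}\int\mu\,\big(c_+\mathcal L_++c_-\mathcal L_-\big)+\mathcal K(R,\mathcal R).\tag{3.5}$$

The operator $\mathcal K$ is a linear differential operator built from such contractions. Neither its form nor the constants $c_\pm$ will be needed.

Let $(A_i)_{pq}=-F_{ipq}$ be the matrix of $\nabla_{e_i}$, and put

$$\mathcal F_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j]-F_{ij}{}^kA_k .$$

In our conventions, and up to a total derivative, the flux form [20] of the Lagrangian of [12] is

$$\begin{gathered}\mathcal L_+=\operatorname{str}\Big(\tfrac12\mathcal F_{ij}\mathcal F^{ij}+F^{ijK}(\partial_KA_i)A_j+\tfrac23F^{ijk}A_iA_jA_k-N^{ij}A_iA_j\Big),\\ N^{ij}=-\tfrac12(\partial^iF^j+\partial^jF^i)+\tfrac12F^{ikl}F^j{}_{kl}+F^{ikp}F^j{}_{kp}.\end{gathered}\tag{3.6}$$

Exchanging $V_+$ and $V_-$ gives $\mathcal L_-$. These formulas carry over to supermanifolds by the sign rule, since the Feynman rules do.

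The scheme includes a choice of frame. A rotation $\Theta$ of the frame of $V_+$ must be accompanied by a shift of the background proportional to $\alpha'\operatorname{str}(\partial_p\Theta\,A_i)$, and similarly for $V_-$ [12]. We choose adapted frames.

## 3.2 The first order fields

Following a standard treatment of $\beta\gamma$ systems (see [21]), substitute $p_n=\partial u_n$ and $\tilde p_{\tilde n}=\bar\partial\tilde u_{\tilde n}$ in (2.1). The Jacobian is field independent. The field $\partial u_n$ has the same propagators as $p_n$, so the Feynman graphs are unchanged.

The new action is an ordinary sigma model. Its metric is nondegenerate for every $\mathcal P$, and its density is $\mu\,du\,d\tilde u$. We regularize and subtract the graphs of (2.1) as graphs of this model. This completes the definition of the scheme.

Let $K^n=\partial/\partial u_n$ and $\tilde K^{\tilde n}=\partial/\partial\tilde u_{\tilde n}$. Their currents are $\bar\Pi^n+\mathcal P^{n\tilde n}\tilde p_{\tilde n}$ and $\Pi^{\tilde n}+p_n\mathcal P^{n\tilde n}$, which are the equations of motion of $p$ and $\tilde p$.

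Repeating the derivation of (2.3) gives a frame for the larger model. It consists of (2.3), with $K^n$ added to $\Pi^n$ and $\tilde K^{\tilde n}$ added to $\bar\Pi^{\tilde n}$, together with the null pairs

$$(\tilde K^{\tilde n},\ D_{\tilde n}+2d\tilde u_{\tilde n})\ \text{ in }V_+,\qquad (K^n,\ D_n-2du_n)\ \text{ in }V_- .$$

Nothing depends on $u$ or $\tilde u$, so any flux or derivative carrying an index $K$ or $\tilde K$ gives zero. The new pairs therefore drop out of all contractions, and the remaining fluxes are those of (2.3).

For the same reason, the Weyl anomaly has no term containing $\bar\partial u$ or $\partial\tilde u$, since its coefficient would carry an index $K$ or $\tilde K$. Terms containing the currents of $K$ or $\tilde K$ are removed by redefining $p$ and $\tilde p$.

It follows that *the beta functions of (2.1) are (3.3)–(3.5), evaluated on the bundles (2.3) with the density (2.8).* At one loop, the couplings to $\Pi^\alpha$, $\Pi^a$, $d_\alpha$ and $\lambda\omega$ are given by $R(x,\cdot)$ with $x=d_\alpha$, $\Pi_a$, $\Pi^\alpha$ and $\Lambda$ respectively, and likewise on the right. These cover the twenty-five couplings considered in [5].

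# 4 One-loop Conformal Invariance

## 4.1 Beta functions

All the components of $R$ can be treated together, by means of the following statement.

*Let $T(x,y)$ be a tensor on $V_+\times V_-$ that is holomorphic on $\mathcal C$, has ghost number zero and is invariant under $Q$. Then $T=0$.*

Take $y$ in the frame (2.3). The restriction of $T(\cdot,y)$ to $W_{-2}$ is a one-form of ghost number zero on $\mathcal C$, so it vanishes by (G).

Suppose now that $T(W_k,V_-)=0$. Invariance means that

$$\rho(Q)\,T(x,y)=T([Q,x],y)+T(x,[Q,y]).\tag{4.1}$$

Taking $x\in W_k$ shows that $T(\cdot,y)$ vanishes on the image of $\sigma$ in $W_{k+1}/W_k$.

For the three middle terms of (2.7), the components of $T(\cdot,y)$ are independent of $\lambda$ by (G). As $\lambda$ varies, the images of $\sigma$ span a nonzero invariant subspace of an irreducible representation, and hence all of it. For the last term, $\sigma$ is onto. In each case $T(W_{k+1},V_-)=0$, and induction proves the statement.

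The tensor (3.3) is built from the bracket, the projections and the divergence. All three are holomorphic on $\mathcal C$ and unchanged by a constant rescaling of $\lambda$. By (2.5) and (2.9) they are also invariant under $Q$. Therefore, in every background with a dilaton,

$$R=0.\tag{4.2}$$

## 4.2 Backgrounds without a dilaton

Set $\Phi=0$ and $U=\operatorname{div}Q$. For a section $\Xi$ of $V_+$, define $\operatorname{div}'x=\operatorname{div}x+\langle\Xi,x\rangle$ on $V_+$. Since $\operatorname{div}[Q,x]=\rho(Q)\operatorname{div}x-\rho(x)U$, the new divergence is invariant under $Q$ exactly when

$$[Q,\Xi]=-(dU)_+.\tag{4.3}$$

This equation has a solution of ghost number zero. Its right side has ghost number one, and it is annihilated by $[Q,\cdot]$ because $\rho(Q)U=\frac12\operatorname{div}[Q,Q]=0$. Its component of highest degree is therefore annihilated by $\sigma$. By appendix A.1, that component is the image under $\sigma$ of a section of ghost number zero defined on all of $\mathcal C$.

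Subtracting the bracket of $Q$ with this section lowers the degree, and the step can be repeated. The process ends because $\sigma$ is injective on $W_{-2}$. This constructs $\Xi$.

Using $\operatorname{div}'$ in (3.3) adds the term $\langle\Xi,[y,x]\rangle-\rho(y)\langle\Xi,x\rangle=\langle[\Xi,y],x\rangle$. The resulting tensor is invariant under $Q$, so it vanishes by section 4.1. Hence

$$R(x,y)=-\langle[\Xi,y],x\rangle.\tag{4.4}$$

The right side is the change of $V_-$ under the diffeomorphism and $B$-field gauge transformation generated by $-\Xi$. The divergence is thus a field redefinition.

## 4.3 The dilaton beta function

The central charge at order zero is $10+22-32=0$. Assuming (2.9) again, we will show that $\mathcal R=0$ by constructing a zero mode of a Dirac operator.

Let $\Gamma(x)$ generate the Clifford algebra of $V_+$, with $\{\Gamma(x),\Gamma(x')\}=\langle x,x'\rangle$. For fermionic currents this is a Weyl algebra. Define

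$$\mathfrak D=\Gamma^p(\partial_p+\tfrac12F_p)-\tfrac16F_{pqr}\Gamma^p\Gamma^q\Gamma^r,\qquad \nabla_i=\partial_i-\tfrac12F_{ipq}\Gamma^p\Gamma^q .$$

These operators are covariant under changes of frame. They obey the generalized Lichnerowicz formula [22]

$$\mathfrak D^2+\tfrac12(\nabla^i+F^i)\nabla_i=-\tfrac18\mathcal R,\tag{4.5}$$

which is an identity in the Clifford algebra and so holds on any module. A direct anticommutation also gives

$$L_Q\equiv\mathfrak D\,\Gamma(Q)+\Gamma(Q)\,\mathfrak D=\rho(Q)+\tfrac12\operatorname{div}Q-\tfrac12\langle[Q,e_p],e_q\rangle\Gamma^p\Gamma^q.\tag{4.6}$$

Since $[Q,Q]=0$, the operator $L_Q$ anticommutes with $\Gamma(Q)$.

**The module.** Use the frame (2.3), taking for $w$ the coordinate vector fields of coordinates with unit volume on $\mathcal C$. Start from the 32-component spinors of the $\Gamma(\Pi_a)$, annihilated by $\Gamma(w)$ and $\Gamma(d_\alpha)$. Act on them with the commuting creation operators $s^\alpha=\Gamma(\Pi^\alpha)$, of degree one, and the anticommuting ones $c=\Gamma(\Lambda)$, of degree two.

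The $c$ transform as one-forms on $\mathcal C$, and $\mathfrak D$ preserves ghost number. By (G), a spinor of ghost number zero and degree at most three that is defined on all of $\mathcal C$ depends on neither $\lambda$ nor $c$. All spinors called $\eta$ or $\xi$ below are of this kind.

By (2.4) and (2.6), the only flux in $\mathfrak D$ that raises the degree by more than one is $\langle[d_\alpha,d_\beta],\Pi_a\rangle\propto\gamma_{a\alpha\beta}$. On the spinors just described, $\mathfrak D$ therefore raises the degree by at most two. Its leading part is a nonzero multiple of

$$\delta=v^a\gamma_a,\qquad v^a=s\gamma^as .$$

By section 2.4, $\nabla_i$ does not raise the degree. By (4.5), neither does $\mathfrak D^2$.

**An invariant spinor.** Put $\eta_1=s^\alpha|\alpha\rangle$, where $|\alpha\rangle$ is a basis of Weyl spinors with the chirality of $\lambda$. Let $\epsilon=\Gamma(Q)\eta_1\propto\lambda^\alpha|\alpha\rangle$. We claim that $L_Q\epsilon=0$.

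The spinor $\epsilon$ is the vacuum of the maximal isotropic bundle $I=W_{-1}+[Q,W_{-1}]$, which is preserved by $Q$. In an adapted frame $\epsilon$ is constant. By (2.7), $I$ has a constant basis of the form $(x,\sigma x)$, where $x$ runs over the eleven $w$ and five of the $d$.

Replacing each $\sigma x$ by $[Q,x]$ is a unipotent change of basis of $I$, so it leaves $\epsilon$ constant. In the new basis $[Q,\cdot]$ has no diagonal entries on $I$. A rotation that preserves $I$ acts on its vacuum, up to sign, by half its supertrace on $I$. With $\operatorname{div}Q=0$, equation (4.6) gives the claim.

**The zero mode.** Let $\xi=\mathfrak D\eta_1$. The Fierz identity $(s\gamma^as)\gamma_as=0$ shows that $\xi$ has degree at most two. Since $\Gamma(Q)\epsilon=0$,

$$\Gamma(Q)^2\xi=\Gamma(Q)L_Q\eta_1-\Gamma(Q)\mathfrak D\epsilon=-2L_Q\epsilon=0 .$$

As $\Gamma(Q)\propto\lambda\cdot\partial_s$, the quadratic part $\xi_2(s)$ vanishes when $s$ is pure. Hence $\xi_2=v^am_a$ for some spinors $m_a$.

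The degree four part of $\mathfrak D\xi=\mathfrak D^2\eta_1$ vanishes, so $v^av^b\gamma_am_b=0$ for every null $v$. Thus $\gamma_{(a}m_{b)}\propto\eta_{ab}$, which gives $m_a=\gamma_a\chi$ and $\xi_2=\delta\chi$. Subtracting a multiple of $\chi$ from $\eta_1$, we obtain $\eta=\eta_1+\eta_0$, with $\eta_0$ of degree zero, such that $\mathfrak D\eta=\xi_1+\xi_0$ has degree at most one.

The degree three part of $\mathfrak D^2\eta$ now gives $\delta\xi_1=0$. Differentiating this equation at $s=\lambda$ shows that $\xi_1(\lambda)$ is annihilated by all $(\lambda\gamma^a)_\alpha\gamma_a$, so it is proportional to $\lambda$. But $\mathfrak D$ is odd in the $\Gamma$, so $\xi_1(\lambda)$ has the opposite chirality. Therefore $\xi_1=0$. The degree two part then gives $\delta\xi_0=0$, and so $\xi_0=0$.

We have found that $\mathfrak D\eta=0$, so (4.5) becomes $\mathcal R\eta=-4(\nabla^i+F^i)\nabla_i\eta$. By section 2.4, the degree preserving part of $\nabla_i$ acts through a Lorentz rotation. There is no ordering constant, since such a rotation is traceless on spinors and preserves $[d\lambda]$. The spinor $\eta_1$ is Lorentz invariant, so $\nabla_i\eta$ has degree zero. The degree one part of the equation is then $\mathcal R\eta_1=0$, that is,

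$$\mathcal R=0.\tag{4.7}$$

# 5 Two-loop Conformal Invariance

Consider a background with a dilaton, in adapted frames. By (4.2) and (4.7), the last term of (3.5) vanishes. It remains to show that $\int\mu\,\mathcal L_\pm$ is stationary under arbitrary variations of the frame and of $\mu$, including those that break BRST invariance.

Split the variation of $\int\mu\,\mathcal L_+$ into the part at fixed $A_i$ and the part due to $\delta A_i$.

After integrating by parts, every term of the first part contains the supertrace of a product of the matrices $A_i$ and their derivatives. Such a product lies in $\mathfrak a$. By (2.10), each term vanishes separately.

The second part does not vanish for this reason, because $\delta A_i$ need not lie in $\mathfrak a$. With the help of (3.2), the four terms of (3.6) give the following coefficients of $\delta A_j$:

$$\begin{aligned}&2(\partial_i+F_i)\mathcal F^{ji}+2[A_i,\mathcal F^{ji}]-F^{klj}\mathcal F_{kl},\\ &2F^{kjK}\partial_KA_k-(\partial^jF^k-\partial^kF^j)A_k,\\ &F^{jkl}[A_k,A_l],\\ &-2N^{jk}A_k .\end{aligned}$$

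Their sum is $2Y^j$, where

$$Y_j=(\partial^i+F^i)\mathcal F_{ji}+[A^i,\mathcal F_{ji}]+A^k\partial_kF_j+F^{rk}{}_j\big(\partial_rA_k-F_{rk}{}^lA_l\big).\tag{5.1}$$

This is a Yang-Mills operator acting on the connection. Bergshoeff and de Roo [18] observed that such an expression is proportional to the lowest order field equations. We need a form of their lemma that does not assume an invertible metric. Appendix A.2 derives it from the Bianchi identities:

$$(Y_j)_{pq}=\big\{\partial_pR_{qj}-F_{pj}{}^kR_{qk}-(p\leftrightarrow q)\big\}-F_{pq}{}^rR_{rj}.\tag{5.2}$$

By (4.2), $Y_j=0$, so the second part vanishes as well.

The same argument, with $\tilde Q$ in place of $Q$, applies to $\mathcal L_-$. Therefore

$$\beta^{(2)}=0\tag{5.3}$$

for all couplings of (2.1), including the dilaton.

Adapted frames exist only on patches of the cones. On an overlap, two of them differ by a rotation in the stabilizer of $\lambda_0$. This group is connected and its generators lie in $\mathfrak a$. The shift $\alpha'\operatorname{str}(\partial_p\Theta\,A_i)$ then vanishes by (2.10), so the same uncorrected background can be used on every patch.

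# 6 Conclusions

The classical BRST constraints, together with the dilaton condition, imply Weyl invariance of the type II pure spinor sigma model through two loops. This completes the one-loop analysis of [4, 5], adds the dilaton beta function, and extends both by one order. Without the dilaton condition, the model is still scale invariant at one loop.

Both orders are controlled by the sequence (2.7). Together with ghost number conservation, it excludes a nonzero BRST invariant beta function. Its exactness also forces the supertraces in the two-loop action to vanish.

The two-loop statement refers to the scheme of section 3. In another scheme the background will in general acquire a local correction of order $\alpha'$. We have not examined the quantum BRST Ward identities, nor the two-loop divergences of backgrounds without a dilaton.

The argument of section 4.1 does not refer to the loop order, so it may be useful at three loops. At four loops the background must in general be corrected, because of the $\zeta(3)$ term found in [23].

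# A Appendix

## A.1 Sections over the pure spinor cone

By the Borel-Weil theorem, holomorphic functions on $\mathcal C$ of ghost number zero are constant, and those of ghost number one are linear.

The tangent space at $\lambda$ is spanned by the linear two-planes through $\lambda$ that lie in the cone. To see this, take $\lambda=1\in\Lambda^{\rm even}\mathbb C^5$ and the planes spanned by $1$ and a decomposable bivector. By Hartogs' theorem, a holomorphic one-form restricted to such a plane extends over the origin.

If the form has ghost number zero, its coefficients on the plane are homogeneous of degree $-1$, so they vanish. This proves (G).

If the form has ghost number one, its contraction with $\lambda\cdot\partial_\lambda$ is a linear function $b_\alpha\lambda^\alpha$. After subtracting $b_\alpha d\lambda^\alpha$, its restriction to each plane is constant and annihilates $\lambda\cdot\partial_\lambda$, so it vanishes. The form is therefore $b_\alpha d\lambda^\alpha$.

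Section 4.2 uses the fact that a section of (2.7) of ghost number one which is annihilated by $\sigma$ is the image of a section of ghost number zero. There are four cases.

- In $T^*\mathcal C$, this was just shown.
- In $\mathbf{16}^*$, the section is $\lambda^\alpha m_{\alpha\beta}$, with $m\in\mathbf{10}\oplus\mathbf{120}\oplus\mathbf{126}$. The equivariant map $m\mapsto\lambda\,m\,d\lambda$ is nonzero on the last two irreducible summands. Hence $m=m_a\gamma^a$.
- In $\mathbf{10}$, the section is $m^a_\alpha\lambda^\alpha$, with $m\in\mathbf{16}\oplus\mathbf{144}$. The map $\sigma$ kills the $\mathbf{16}$ and is not zero. Hence the section is $\lambda\gamma^a\chi$.
- In $\mathbf{16}$, the section is tangent to $\mathcal C$. It is the image of the corresponding vector field, which has ghost number zero.

## A.2 Derivation of (5.2)

For $y\in V_-$ let $\bar\nabla_py=[e_p,y]_-$, with matrix $(B_p)^i{}_j=F_{pj}{}^i$. Put

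$$\mathcal G_{pq}=\partial_pB_q-\partial_qB_p+[B_p,B_q]-F_{pq}{}^rB_r .$$

The identity (3.1) with indices $(i,j,p,q)$ states that

$$(\mathcal G_{pq})_{ij}=-(\mathcal F_{ij})_{pq}.\tag{A.1}$$

The identity (3.2) turns (3.3) into

$$R(e_p,y)=\operatorname{div}\bar\nabla_py-\partial_p\operatorname{div}y-F_{ip}{}^r(\bar\nabla_ry)^i.\tag{A.2}$$

The right side of (5.2) can be written as

$$X=\big\{\partial_pR(e_q,e_j)+R(e_p,\bar\nabla_qe_j)-(p\leftrightarrow q)\big\}-F_{pq}{}^rR(e_r,e_j).$$

Insert (A.2). The terms $\partial_p\operatorname{div}\bar\nabla_qe_j$ cancel. Evaluating the commutators $[\bar\nabla_p,\bar\nabla_q]$ and $[\partial_p,\partial_q]$ gives

$$\begin{aligned}X={}&(\partial^i+F^i)(\mathcal G_{pq})_{ij}-F_{pq}{}^k\partial_kF_j+\big(\partial_iF_{pq}{}^r+F_{pq}{}^tF_{it}{}^r\big)F_{rj}{}^i\\&-\big\{\partial_p(F_{iq}{}^rF_{rj}{}^i)+F_{ip}{}^r(\bar\nabla_r\bar\nabla_qe_j)^i-(p\leftrightarrow q)\big\}.\end{aligned}$$

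In the second line use

$$(\bar\nabla_r\bar\nabla_qe_j)^i-\partial_qF_{rj}{}^i=(\mathcal G_{rq})^i{}_j+F_{rq}{}^tF_{tj}{}^i+F_{qk}{}^iF_{rj}{}^k .$$

The result is

$$X=(\partial^i+F^i)(\mathcal G_{pq})_{ij}-\big\{F_{ip}{}^r(\mathcal G_{rq})^i{}_j-(p\leftrightarrow q)\big\}-F_{pq}{}^k\partial_kF_j+F^r{}_j{}^i\,Z_{ipqr},\tag{A.3}$$

where

$$Z_{ipqr}=\partial_iF_{pqr}+F_{pq}{}^tF_{itr}-\big\{\partial_pF_{iqr}+F_{ip}{}^tF_{tqr}+F_{kpr}F_{qi}{}^k-(p\leftrightarrow q)\big\}.$$

The identity (3.1) with indices $(i,p,q,r)$ reduces this to $Z_{ipqr}=\partial_rF_{ipq}-F_{ri}{}^kF_{kpq}$. With (A.1) and $(A_i)_{pq}=-F_{ipq}$, the four terms of (A.3) become the four terms of (5.1), in the same order.
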